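# Principal Components in Regression Without a Model

Claude

*Autonomous unpublished manuscript*

*Abstract.* Whether the leading principal components of the predictors retain their information about a response is an old question, and the known affirmative answers rest on models. This article gives an answer that requires no model. For categorical or sliced predictors with an arbitrary joint distribution, three risks are shown to coincide as first the number of predictors and then the sample size grow. They are the best risk of any method that does not depend on the labels of the predictors and tolerates some irrelevant ones, the risk of prediction from a small random sample of the predictors, and the risk of principal component regression. Underlying this result are inequalities that limit how far down the spectrum a response can lie. For binary predictors, a response that is predictable from $m$ random predictors is predictable from about $2^m$ components, and this number is best possible up to powers of $m$. Polynomial bounds are given for normal predictors, and for rotation-invariant methods with arbitrary real predictors.

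## 1. INTRODUCTION

Faced with more meteorological variables than years of crop records, Fisher (1924) held that the variables should be reduced without consulting the response. Principal components became the usual way to follow this advice, and opinion about them has been divided ever since. Mosteller and Tukey (1977) trusted that nature would not place a regression among the minor components. Cox (1968) saw no logical reason why it should not. Cook (2007) asked whether anything limits nature in this respect. He then showed that the leading components estimate a sufficient reduction under an inverse model in which the predictors are conditionally independent and normal with a common variance.

The purpose of this article is to answer Cook's question without a model. There are two limits.

The first concerns *abundant* regressions, those in which a small random sample of the predictors is enough to predict the response. Such a response is always predictable from the leading components. This holds for every joint distribution, including those in which the response depends on the predictors only through interactions of high order.

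The second concerns what can be learned. Suppose that the predictors far outnumber the observations, and that some method succeeds whatever their labels and despite a small proportion of irrelevant ones. We show that the regression must then be abundant. Nature can hide a regression from the leading components, but in doing so it hides the regression from every such method.

Together these facts give the main result, Theorem 5: a single version of principal component regression is asymptotically as good as every such method, for every distribution. The comparison is with methods whose sample size is at most of order $\log p$, where $p$ is the number of predictors. We show that no larger order is possible.

Section 2 gives the setting. The first limit is developed in Section 3 and the second in Section 4, each with a polynomial counterpart for ordinary principal components of real predictors. They are combined in Section 5. Proofs are in the Appendix.

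### 1.1 Earlier Answers

Existing justifications of principal component regression are of three kinds.

1. Inverse and factor models postulate that the response is related to the predictors through a few latent variables (Stock and Watson, 2002; Cook, 2007; Fan, Xue and Yao, 2017). The term "abundant" comes from this literature, where it refers to the growth of the signal within a model (Cook, Forzani and Rothman, 2012).
2. Other arguments average over regressions or take a worst case within a linear model (Artemiou and Li, 2009; Hall and Yang, 2010).
3. Still others compare linear procedures. Dhillon et al. (2013) compared principal components with ridge regression, and Slawski (2018) compared them with least squares on random projections and random subsets.

The results here allow an arbitrary regression function and arbitrary competing methods, and they hold distribution by distribution. The limit in Section 5 is the high dimension, low sample size limit of Hall, Marron and Neeman (2005), followed by growth in the sample size.

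### 1.2 Related Ideas

Chamberlain and Rothschild (1983) derived a linear factor structure from the eigenvalues of a covariance matrix. Theorem 1 is an analog with independence in place of zero correlation.

The passage from pairwise to joint near independence of randomly chosen variables is known in the study of random graphical models (Bapst and Coja-Oghlan, 2016). Near independence can be produced there by conditioning on a few coordinates (Montanari, 2008) or on a regularity partition (compare Frieze and Kannan, 1999). These are the closest precedents for Theorem 1. What is added here is that principal components can serve as the conditioning variable, simultaneously for all responses and with an essentially sharp bound.

Ellis and Junker (1997) characterized latent variables by tail $\sigma$-fields. Redundancy between two groups of predictors was used to justify unsupervised reduction by Kakade and Foster (2007) and Tosh, Krishnamurthy and Hsu (2021). The use of symmetry to limit a learning method follows Ng (2004) and Abbe and Boix-Adserà (2022). The masking of counts by noise in Appendix A.4 is a device familiar from data privacy (Dwork et al., 2006).

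## 2. PRINCIPAL COMPONENTS AND ABUNDANCE

The response $Y$ takes values in $[0,1]$. Except in Sections 3.3 and 4.2, each coordinate of $\mathbf X=(X_1,\dots,X_p)^T$ takes values in $\{1,\dots,q\}$, where $q\ge2$. This covers binary variables, genotypes and continuous predictors that have been sliced. Nothing else is assumed about the distribution of $(Y,\mathbf X)$.

Code the predictors by the vector $\mathbf Z\in\mathbb R^{pq}$ with coordinates
$$Z_{ja}=p^{-1/2}J(X_j=a),$$
where $J$ is the indicator function. Then $\|\mathbf Z\|=1$. Let $\lambda_1\ge\lambda_2\ge\cdots$ and $\boldsymbol\gamma_1,\boldsymbol\gamma_2,\dots$ be the eigenvalues and eigenvectors of $\boldsymbol\Sigma=\operatorname{Var}(\mathbf Z)$. The first $k$ principal components are
$$\mathbf V_k=(\boldsymbol\gamma_1^T\mathbf Z,\dots,\boldsymbol\gamma_k^T\mathbf Z)^T .$$
For binary predictors these are equivalent to the ordinary principal components of $\mathbf X$.

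For any random element $U$ that is distributed jointly with $(Y,\mathbf X)$, define
$$R(U)=\mathrm E\{Y-\mathrm E(Y|U)\}^2,\qquad \ell(U)=\max_{\|\mathbf v\|=1}\mathrm E\operatorname{Var}(\mathbf v^T\mathbf Z\,|\,U).$$
Thus $R(U)$ is the best risk attainable from $U$. The quantity $\ell(U)$ is the largest residual variance of a linear combination of the coded predictors, and it does not involve the response. The residuals from the linear fit of $\mathbf Z$ on $\mathbf V_k$ have largest variance $\lambda_{k+1}$, and $\operatorname{trace}(\boldsymbol\Sigma)\le1$. Consequently,

$$\ell(\mathbf V_k)\le\lambda_{k+1}\le 1/(k+1).\tag{1}$$

Let $S=(j_1,\dots,j_m)$ be a sample drawn uniformly with replacement from $\{1,\dots,p\}$, independently of everything else. Put $\mathbf X_S=(X_{j_1},\dots,X_{j_m})$ and
$$R_m=R(S,\mathbf X_S).$$
This is the average risk of the best predictor based on $m$ randomly chosen variables whose identities are known. A sequence of regressions with $p\to\infty$ is *abundant* if
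$$\lim_{m\to\infty}\limsup_{p\to\infty}\{R_m-R(\mathbf X)\}=0 .$$
Our results are stated in terms of $R_m$, so they also describe the abundant part of any other regression.

## 3. PRINCIPAL COMPONENTS AS SUFFICIENT REDUCTIONS

### 3.1 Arbitrary Predictors

The first theorem says that a condition on second moments is necessary and sufficient for a reduction to serve all abundant responses.

**THEOREM 1.** *Let $U$ be any random element distributed jointly with $(Y,\mathbf X)$, and let $m\ge1$.*

(i) *$R(U)\le R_m+m\{q^m\ell(U)\}^{1/2}$. In particular,*

$$R(\mathbf V_k)\le R_m+m(q^m\lambda_{k+1})^{1/2}\le R_m+m\Big(\frac{q^m}{k+1}\Big)^{1/2}.\tag{2}$$

(ii) *Suppose that $Y$ takes at most $h$ values. Given $(Y,\mathbf X,U,S)$, draw $\tilde X_1,\dots,\tilde X_m$ independently, with $\tilde X_l$ drawn from the conditional distribution of $X_{j_l}$ given $U$. The total variation distance between the distributions of $(Y,S,\mathbf X_S)$ and $(Y,S,\tilde{\mathbf X})$ is at most $(m/2)\{hq^m\ell(U)\}^{1/2}$.*

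(iii) *Conversely, if $R(U)\le R_m+\epsilon$ for every response that is a function of $\mathbf X$, then $\ell(U)\le 1/m+4\epsilon$.*

According to part (i), the first $m^2q^m/\epsilon^2$ components predict every response as well as $m$ random predictors, to within $\epsilon$. This number depends neither on $p$ nor on the distribution.

Part (ii), with $U=\mathbf V_k$, says that a random sample of the predictors behaves as though its members were independent of one another and of the response given the components. Conditional independence given a latent vector is an assumption in the inverse models of Cook (2007). Here it is a conclusion.

Part (iii) gives minimality. A reduction that serves all abundant responses must reproduce every principal component with small mean squared error, because $\mathrm E\operatorname{Var}(\boldsymbol\gamma_i^T\mathbf Z|U)\le\ell(U)$. In this asymptotic sense, the components whose eigenvalues do not vanish form the minimal sufficient reduction for the class of abundant responses.

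The bound is most informative when the spectrum has a gap. Suppose that all but $d$ eigenvalues of the unscaled indicator covariance matrix are bounded, so that $\lambda_{d+1}=O(1/p)$. Then (2) gives, for any fixed $\epsilon>0$,

$$R(\mathbf V_d)\le R_m+o(1)\quad\text{whenever}\quad m\le(1-\epsilon)\log_q p .\tag{3}$$

Thus $d$ components serve every abundant response, under a hypothesis that concerns only the covariance matrix of the coded predictors.

### 3.2 How Far a Response Can Hide

The exponential factor in (2) is necessary.

**PROPOSITION 1.** *Let $r,k\ge1$ and $L\ge2$ be integers with $(L-1)k<2^r$. There is a regression with $p=Lk2^r$ binary predictors and a binary response such that $\mathbf V_k$ is independent of $Y$, and*
$$R(\mathbf V_k)=\tfrac14,\qquad\lambda_{k+1}\le2^{-r},\qquad R_m\le\tfrac14\,2^{r-m}(1+1/L)^m\quad\text{for all }m.$$

Take $L=m$ and $r=m-s$. Then $m$ random predictors have risk at most $2^{-s}$, while the first $\lfloor2^{m-s}/m\rfloor$ components are useless. For binary predictors, the number of components needed in the worst case therefore lies between constant multiples of $2^m/m$ and $m^22^m$.

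Alternatively, take $k=1$ and $L$ large but fixed. Then $\lambda_2\le L/p$, and (3) fails for $m\ge(1+\epsilon)\log_2p$. Hence $\log_2p$ is the exact threshold in (3) for binary predictors.

### 3.3 Normal Predictors

The example behind Proposition 1 is an error-correcting code. Normal predictors allow nothing of the kind. For them the bound is linear in $m$ and applies to ordinary principal components.

**THEOREM 2.** *Let $\mathbf X$ be normal, with covariance eigenvalues $\tau_1\ge\cdots\ge\tau_p>0$, and let $\mathbf V_k$ consist of its first $k<p$ principal components. For every response with finite variance and every $m$,*
$$R_m\ \ge\ \Big(1-\frac{2m}{p}\,\frac{\tau_{k+1}}{\tau_p}\Big)R(\mathbf V_k).$$

The conditional distribution of $Y|\mathbf X$ is unrestricted. If $\tau_{k+1}/\tau_p$ is bounded, the first $k$ components serve every response that is predictable from $o(p)$ random predictors. This includes regressions whose signal is much weaker than those of Section 3.1. If only the average eigenvalue is bounded by a multiple of $\tau_p$, then $k$ of order $m/\epsilon$ gives a relative loss of at most $\epsilon$.

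## 4. REGRESSIONS THAT CAN BE LEARNED

Abundance is a hypothesis about nature. We now show that it is a consequence of the success of any reasonable method.

### 4.1 Methods That Do Not Depend on Labels

A *method of size $n$* is any measurable rule $\mathcal A$, possibly randomized, that maps $n$ training observations and a new predictor vector to a prediction in $[0,1]$. It must accept any number of predictors. Its risk is its expected squared prediction error when all $n+1$ observations are independent and identically distributed.

Fix a regression $(Y,\mathbf X)$ and $0<\delta\le1$. Consider all regressions obtained from it by appending at most $\delta p$ predictors that are jointly independent of $(Y,\mathbf X)$, and then listing the predictors in any order. Let $\rho_\delta(\mathcal A)$ be the supremum of the risk of $\mathcal A$ over these regressions.

The appended predictors are irrelevant in the strongest sense, although they may be related to each other. There is no restriction on the method. It may be computationally infeasible, and it may be designed with full knowledge of the distribution of $(Y,\mathbf X)$.

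**THEOREM 3.** *Let $\mathcal A$ be any method of size $n$, and let $0<\epsilon<1$. Put $c=q^{n+1}$ and $t=\lceil c\log(c/\epsilon)\rceil$. Then, for every $m$ and every $U$,*

$$R_m\le\rho_\delta(\mathcal A)+\epsilon+\frac{7t}{\delta}\Big(\frac1{\sqrt m}+\frac{\sqrt c}{p}\Big),\tag{4}$$

$$R(U)\le\rho_\delta(\mathcal A)+\epsilon+\frac{7t}{\delta}\Big(\{q\ell(U)\}^{1/2}+\frac{\sqrt c}{p}\Big).\tag{5}$$

By (4), a regression that can be learned to any given accuracy with a sample size independent of $p$ is abundant. By (5) and (1), whatever is learned from $n$ observations is contained in the first $q^{2n+o(n)}$ components. The number of components must grow exponentially with $n$:

**PROPOSITION 2.** *In Proposition 1 take $L=10$, and let $\delta\le1/10$. There is a method of size $n$ with $\rho_\delta(\mathcal A)\le2^{r-n}/4$, although the first $k$ components are independent of $Y$, and $k$ may be any integer below $2^r/9$.*

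Two further examples mark the scope of Theorem 3. In both, the predictors are independent fair binary variables.

First, let $Y$ be their sum modulo 2. It can be computed without labels, yet $R_m=1/4$ for $m<p$. Some tolerance of irrelevant predictors must therefore be required.

Second, let $Y=X_1$, which is not abundant. Choose a predictor that agrees with the response throughout the training sample. This method has $\rho_\delta\le2p2^{-n}$, so it succeeds once $n$ exceeds $\log_2p$ by a large constant. On the other hand, when $n\le\beta\log_2p$ with $\beta<1/2$, the remainder in (4) can be made to vanish with $m=o(p)$. The range of sample sizes covered by Theorem 3 is thus within a factor of 2 of the largest possible.

### 6.2 is the natural place for sparse methods; here we turn to larger samples by requiring more symmetry.

### 4.2 Methods That Do Not Depend on Coordinates

Many methods are unaffected by rotations of the predictors. Examples are ridge regression, partial least squares, principal fitted components with isotropic errors, and kernel methods with radial kernels. For these the limit is polynomial in $n$.

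Let $\mathbf X\in\mathbb R^p$ have any distribution with $0<s^2=\mathrm E\|\mathbf X\|^2<\infty$. Let $\tau_1\ge\tau_2\ge\cdots$ be the eigenvalues of $\operatorname{Var}(\mathbf X)$, and let $\mathbf V_k$ consist of the ordinary principal components. Consider all regressions obtained by appending a vector $\mathbf W$ that is independent of $(Y,\mathbf X)$ and has $\mathrm E\|\mathbf W\|^2\le\delta s^2$, and then applying any orthogonal transformation to the predictors. Let $\rho^\circ_\delta(\mathcal A)$ be the supremum of the risk of $\mathcal A$ over these regressions.

**THEOREM 4.** *For every method $\mathcal A$ of size $n$ and every $k<p$,*
$$R(\mathbf V_k,\|\mathbf X\|)\le\rho^\circ_\delta(\mathcal A)+\frac{4(n+1)}{\delta}\Big(\frac{\tau_{k+1}}{s^2}\Big)^{1/2}\le\rho^\circ_\delta(\mathcal A)+\frac{4(n+1)}{\delta\sqrt{k+1}} .$$

The length $\|\mathbf X\|$ appears because a rotation-invariant method can use it directly. Apart from this one statistic, such a method cannot reach beyond a number of components of order $n^2$, however it uses the response.

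## 5. OPTIMALITY OF PRINCIPAL COMPONENT REGRESSION

We return to the setting of Section 2 and replace population components with sample components. For $N\ge9$, let $k=k_N$ be the largest integer with $(2k+1)^k\le\sqrt N$. The following method of size $2N$ will be called $\mathrm{PCR}_N$.

1. From the first $N$ observations, without using the responses, compute the first $k$ eigenvectors $\hat{\boldsymbol\gamma}_1,\dots,\hat{\boldsymbol\gamma}_k$ of the sample covariance matrix of $\mathbf Z$. Use all of them if there are fewer than $k$.
2. Assign each observation to the cell $(\lfloor k\hat{\boldsymbol\gamma}_1^T\mathbf Z\rfloor,\dots,\lfloor k\hat{\boldsymbol\gamma}_k^T\mathbf Z\rfloor)$.
3. Predict by the mean response of those among the other $N$ observations that fall in the cell of the new one. Predict $1/2$ if there are none.

**THEOREM 5.** *Let $0<\delta\le1$.*

(i) *For every regression, every $p$ and every $m$,*

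$$\rho_\delta(\mathrm{PCR}_N)\le R_m+4m(q^m/k_N)^{1/2}+N^{-1/2}.\tag{6}$$

(ii) *For every $n$ and $\epsilon>0$ there are $N_0$ and $p_0$, depending only on $(n,q,\delta,\epsilon)$, such that*
$$\rho_\delta(\mathrm{PCR}_N)\le\rho_\delta(\mathcal A)+\epsilon$$
*for all $N\ge N_0$, all regressions with $p\ge p_0$ and all methods $\mathcal A$ of size $n$.*

(iii) *For every sequence of regressions with $q$ fixed and $p\to\infty$,*
$$\lim_{n\to\infty}\limsup_{p\to\infty}\ \inf_{\mathcal A\text{ of size }n}\rho_\delta(\mathcal A)\;=\;\lim_{m\to\infty}\limsup_{p\to\infty}R_m\;=\;\lim_{N\to\infty}\limsup_{p\to\infty}\rho_\delta(\mathrm{PCR}_N).$$

The infimum in part (iii) may be approached by a different method for each distribution. The method on the right is the same for all distributions, and its reduction is chosen without the response. The common value does not depend on $\delta$.

Inequality (6) places no condition on the relative sizes of $N$ and $p$. In every abundant sequence of regressions, the risk of $\mathrm{PCR}_N$ therefore approaches the Bayes risk $R(\mathbf X)$ as $N\to\infty$ at any rate.

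## 6. DISCUSSION

*The debate.* Proposition 1 confirms Cox's point that logic alone does not tie a response to the leading components. Theorems 1 and 2 identify a property of nature that supports the trust of Mosteller and Tukey: the information is not confined to particular predictors. Theorem 5 justifies Fisher's advice in a definite range. With fewer than a small multiple of $\log p$ observations, only information that is spread across many predictors can be found. With a larger multiple, sparse regressions become learnable, and selection by means of the response can find what principal components miss.

*Slicing the predictors.* For continuous predictors, Theorem 1 applies to the components of their slice indicators. The distinction matters. If $X_j=(1+Y)\varepsilon_j$, with $Y$ binary and independent standard normal errors, the regression is abundant while $\operatorname{Var}(\mathbf X)$ is spherical. Indicators of large values of $|X_j|$ reveal the dependence.

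*What is not shown.* Theorem 5 compares limiting risks. It does not say that principal component regression matches its competitors at the same sample size, and the $N_0$ obtained from the proof is far too large for practical use. Within a model, supervised reductions can be much more efficient, as Cook (2007) demonstrated. Two exponents also remain undetermined. For binary predictors, the number of components required in Theorem 3 lies between about $2^n$ and about $4^n$. We have not shown that the order $n^2$ in Theorem 4 is necessary.

## APPENDIX

### A.1 Theorem 1

Write $\boldsymbol\psi=\mathrm E(\mathbf Z|U)$ and $\ell=\ell(U)$. Then $\|\boldsymbol\psi\|\le1$ and $\sqrt p\,\psi_{ja}=\Pr(X_j=a|U)$. Tensors are given the Euclidean norm.

For a square integrable real random variable $w$, the Cauchy–Schwarz inequality gives
$$\|\mathrm E\,w(\mathbf Z-\boldsymbol\psi)\|^2=\max_{\|\mathbf v\|=1}\{\mathrm E\,w\,\mathbf v^T(\mathbf Z-\boldsymbol\psi)\}^2\le\ell\,\mathrm Ew^2 .$$
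Summing over the coordinates of a random tensor $\mathbf w$,

$$\|\mathrm E\,\mathbf w\otimes(\mathbf Z-\boldsymbol\psi)\|^2\le\ell\,\mathrm E\|\mathbf w\|^2.\tag{7}$$

No independence between $\mathbf w$ and $\mathbf Z$ is needed. Next,
$$\mathbf Z^{\otimes m}-\boldsymbol\psi^{\otimes m}=\sum_{l=1}^m\mathbf Z^{\otimes(l-1)}\otimes(\mathbf Z-\boldsymbol\psi)\otimes\boldsymbol\psi^{\otimes(m-l)} .$$
Let $f$ be any square integrable real random variable. Apply (7) to the $l$th term with $\mathbf w=f\,\mathbf Z^{\otimes(l-1)}\otimes\boldsymbol\psi^{\otimes(m-l)}$, whose norm is at most $|f|$. Reordering tensor factors does not change the norm, so

$$\|\mathrm E\,f\,(\mathbf Z^{\otimes m}-\boldsymbol\psi^{\otimes m})\|\le m(\ell\,\mathrm Ef^2)^{1/2}.\tag{8}$$

*Part* (i). Let $g(s,\mathbf a)=\mathrm E(Y|\mathbf X_s=\mathbf a)$, with the value $1/2$ when the conditioning event is null. Let $\mathbf G$ be the tensor with entries $p^{-m/2}\{g(s,\mathbf a)-1/2\}$. It has $(pq)^m$ entries, so $\|\mathbf G\|\le q^{m/2}/2$. Define
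$$H(\mathbf z)=\tfrac12+\langle\mathbf G,\mathbf z^{\otimes m}\rangle .$$
Then $H(\mathbf Z)$ is the average of $g(s,\mathbf X_s)$ over $s$. By Jensen's inequality, $\mathrm E\{Y-H(\mathbf Z)\}^2\le R_m$. Also, $H(\boldsymbol\psi)$ is a function of $U$. It is a convex combination of values of $g$ and so lies in $[0,1]$.

Take $f=H(\mathbf Z)-H(\boldsymbol\psi)$. By (8),
$$\mathrm Ef^2=\big\langle\mathbf G,\ \mathrm E\,f(\mathbf Z^{\otimes m}-\boldsymbol\psi^{\otimes m})\big\rangle\le\tfrac12q^{m/2}\,m(\ell\,\mathrm Ef^2)^{1/2}.$$
Hence $(\mathrm Ef^2)^{1/2}\le(m/2)(q^m\ell)^{1/2}$, and
$$R(U)\le\mathrm E\{Y-H(\boldsymbol\psi)\}^2\le R_m+2\mathrm E|f|\le R_m+m(q^m\ell)^{1/2}.$$

*Part* (ii). The difference between the two probabilities of the point $(y,s,\mathbf a)$ is $p^{-m/2}$ times the $(s,\mathbf a)$ entry of $\mathrm E\,J(Y=y)(\mathbf Z^{\otimes m}-\boldsymbol\psi^{\otimes m})$. By the Cauchy–Schwarz inequality and (8), the sum of the absolute differences over $(s,\mathbf a)$ is at most $m\{q^m\ell\Pr(Y=y)\}^{1/2}$. Sum over $y$, use $\sum_y\Pr(Y=y)^{1/2}\le h^{1/2}$ and divide by 2.

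*Part* (iii). Let $\|\mathbf v\|=1$ and $Y=(1+\mathbf v^T\mathbf Z)/2$. The variable $\mathbf v^T\mathbf Z$ is the average over $j$ of $\sqrt p\,v_{jX_j}$, and the average of the squares of these terms is at most 1. Their average over $S$ therefore estimates $\mathbf v^T\mathbf Z$ with mean squared error at most $1/m$. Thus $R_m\le1/(4m)$, and
$$\mathrm E\operatorname{Var}(\mathbf v^T\mathbf Z|U)=4R(U)\le1/m+4\epsilon .$$

### A.2 Propositions 1 and 2

Use the values 0 and 1, with arithmetic modulo 2. Let $\boldsymbol\xi$ be uniform on $\{0,1\}^r$ and let $Y=\xi_1$. The predictors form two groups.

- The first contains $(L-1)k$ copies of $\mathbf a^T\boldsymbol\xi$ for each $\mathbf a\in\{0,1\}^r$.
- The second contains $2^r$ copies of each of $k$ fair binary variables that are independent of each other and of $\boldsymbol\xi$. It makes up a fraction $1/L$ of the predictors.

The distinct nonconstant predictors are fair and pairwise independent. One that is copied $w$ times contributes a single nonzero eigenvalue $w/(2p)$ to $\boldsymbol\Sigma$. Since $2^r>(L-1)k$, the first $k$ components are functions of the second group and are independent of $Y$. Also, $\lambda_{k+1}=(L-1)k/(2p)\le2^{-r}$.

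The sample $\mathbf X_S$ determines $\boldsymbol\xi$ unless some nonzero vector is orthogonal to all the sampled $\mathbf a$'s. For a given nonzero vector, each draw is either from the second group or orthogonal to it with probability $(1+1/L)/2$. The failure probability is therefore at most $2^{r-m}(1+1/L)^m$. The conditional risk on failure is at most $1/4$, which proves Proposition 1.

For Proposition 2, let index 0 denote the new observation. For $A\subseteq\{1,\dots,n\}$, let $D_A$ be the average over all supplied predictors $j$ of $\prod_{i\in A\cup\{0\}}(-1)^{X_{ij}}$. The first group contributes $0.9p$ to the sum if $\boldsymbol\xi_0=\sum_{i\in A}\boldsymbol\xi_i$, and contributes 0 otherwise. All remaining predictors contribute at most $0.2p$ in absolute value. The number of predictors is between $p$ and $1.1p$. Hence $D_A>1/2$ if and only if $\boldsymbol\xi_0=\sum_{i\in A}\boldsymbol\xi_i$.

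Predict $\sum_{i\in A}Y_i$ modulo 2 if there is such an $A$, and $1/2$ otherwise. The prediction is exact whenever $\boldsymbol\xi_1,\dots,\boldsymbol\xi_n$ span $\{0,1\}^r$. This fails with probability at most $2^{r-n}$, and the squared error is never more than $1/4$.

### A.3 Theorem 2

We use the following variance form of the normal Brascamp–Lieb inequality (see Barthe et al., 2011, for inequalities of this type). Let $\mathbf G$ be standard normal, and let $P$ be an independent random orthogonal projection with $\mathrm EP\le\theta I$. Then, for square integrable $F$,

$$\mathrm E_P\operatorname{Var}_{\mathbf G}\big[\mathrm E\{F(\mathbf G)|P,P\mathbf G\}\big]\le\theta\operatorname{Var}F(\mathbf G).\tag{9}$$

To see this, expand $F$ in normalized Hermite tensors with symmetric coefficients $\mathbf A_r$, so that $\operatorname{Var}F=\sum_{r\ge1}\|\mathbf A_r\|^2$. Conditioning on $P\mathbf G$ replaces $\mathbf A_r$ with $P^{\otimes r}\mathbf A_r$. For $r\ge1$,
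$$\|P^{\otimes r}\mathbf A_r\|^2\le\langle\mathbf A_r,(P\otimes I^{\otimes(r-1)})\mathbf A_r\rangle .$$
Averaging over $P$ and summing over $r$ gives (9).

Now let $U=\mathbf V_k+\sqrt{\tau_p}\,\boldsymbol\varepsilon$, where $\boldsymbol\varepsilon$ is an independent standard normal vector. Then $R(U)\ge R(\mathbf V_k)$. Given $U$, the vector $\mathbf X$ is normal with a constant covariance matrix $\mathbf C$. Its eigenvalues are $\tau_i\tau_p/(\tau_i+\tau_p)$ for $i\le k$ and $\tau_i$ for $i>k$. Hence
$$(\tau_p/2)I\le\mathbf C\le\tau_{k+1}I .$$

Write $\mathbf X=\mathrm E(\mathbf X|U)+\mathbf C^{1/2}\mathbf G$, with $\mathbf G$ standard normal and independent of $U$. Let the columns of $\mathbf D$ be the distinct coordinate vectors selected by $S$. Given $(U,S)$, observing $\mathbf X_S$ is equivalent to observing $P\mathbf G$, where
$$P=\mathbf C^{1/2}\mathbf D(\mathbf D^T\mathbf C\mathbf D)^{-1}\mathbf D^T\mathbf C^{1/2}\le(2/\tau_p)\,\mathbf C^{1/2}\mathbf D\mathbf D^T\mathbf C^{1/2}.$$
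Since $\mathrm E\,\mathbf D\mathbf D^T\le(m/p)I$, we have $\mathrm EP\le\theta I$ with $\theta=2m\tau_{k+1}/(p\tau_p)$. Apply (9), conditionally on $U$, to $\mathrm E(Y|\mathbf X)$. This gives
$$R(U)-R(U,S,\mathbf X_S)\le\theta\,\mathrm E\operatorname{Var}\{\mathrm E(Y|\mathbf X)|U\}\le\theta R(U).$$
If $\theta\le1$, it follows that $R_m\ge R(U,S,\mathbf X_S)\ge(1-\theta)R(\mathbf V_k)$. If $\theta>1$, there is nothing to prove.

### A.4 Theorem 3

If $\delta p<2t$, the right-hand sides of (4) and (5) exceed 1. Assume then that $\delta p\ge2t$, and put $K=\lfloor\delta p/(2t)\rfloor\ge\delta p/(4t)$.

*Reduction to counts.* Permute the predictors uniformly at random before applying $\mathcal A$. This does not increase $\rho_\delta(\mathcal A)$. Each predictor has a pattern $\mathbf b\in\{1,\dots,q\}^n$ in the training sample and a value $a$ in the new observation. There are $c$ possible cells $(\mathbf b,a)$. The distribution of the prediction now depends on the data only through the training responses and the numbers of predictors in these cells. Any nonzero vector of nonnegative integer counts is a valid input. Let $\mathbf N$ be the vector of counts for the $p$ original predictors.

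*The irrelevant predictors.* For integers $i$, let $u(i)=\max(0,K-|i-K|)$ and $w(i)=u(i)^2/\sum_ju(j)^2$. We have $\sum_ju(j)^2\ge2K^3/3$ and $\sum_i\{u(i+1)-u(i)\}^2=2K$. By the triangle inequality, for any integer $\Delta$,

$$\sum_i\{\sqrt{w(i+\Delta)}-\sqrt{w(i)}\}^2\le3\Delta^2/K^2 .\tag{10}$$

Draw $M_1,\dots,M_t$ independently from $w$. Given these numbers, append $t$ independent variables, each uniform on $\{1,\dots,q\}$ and independent of $(Y,\mathbf X)$, with the $i$th copied $M_i$ times. This adds fewer than $2Kt\le\delta p$ predictors. The risk of $\mathcal A$, averaged over the $M_i$'s, is therefore at most $\rho_\delta(\mathcal A)$.

The method receives the counts $\mathbf N+\mathbf B$. Here $\mathbf B$ is obtained by placing each $M_i$ in an independent, uniformly chosen cell. Except with probability at most $ce^{-t/c}\le\epsilon$, every cell receives at least one $M_i$. On that event, condition on the placement, select one $M_i$ in each cell and condition on the others. Then $\mathbf B$ is a translate of a vector with $c$ independent coordinates distributed as $w$.

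The total variation distance between two distributions is at most the Euclidean distance between the square roots of their mass functions. The square of the latter distance is subadditive over products. Hence (10) gives, for fixed integer vectors $\mathbf N$ and $\tilde{\mathbf N}$,

$$d_{\rm TV}(\mathbf N+\mathbf B,\ \tilde{\mathbf N}+\mathbf B)\le\epsilon+\frac{\sqrt3}{K}\|\mathbf N-\tilde{\mathbf N}\|\le\epsilon+\frac{7t}{\delta p}\|\mathbf N-\tilde{\mathbf N}\| .\tag{11}$$

*Substitute counts.* Let $\tilde{\mathbf N}$ be a vector of nonnegative integers computed from the original training sample and from a reduction of the new observation. Give $\tilde{\mathbf N}+\mathbf B$ to the method in place of $\mathbf N+\mathbf B$. The training sample and $\mathbf B$ are independent of the new observation, so the result is a randomized predictor based on that reduction. Its risk is at least the Bayes risk of the reduction. The loss lies in $[0,1]$, and $\mathbf B$ is independent of all the original data. By (11), the risk is therefore at most

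$$\rho_\delta(\mathcal A)+\epsilon+\frac{7t}{\delta p}\,\mathrm E\|\mathbf N-\tilde{\mathbf N}\| .\tag{12}$$

For (4), let $\tilde N(\mathbf b,a)$ be the integer part of $p/m$ times the number of sampled predictors in cell $(\mathbf b,a)$. Before rounding, the expected squared distance from $\mathbf N$ is at most $p^2/m$, by the multinomial variance formula. Rounding adds at most $\sqrt c$ to the distance. Now (12) gives (4).

For (5), let $I_{\mathbf b}$ be the set of original predictors with training pattern $\mathbf b$, so that $N(\mathbf b,a)=\sqrt p\sum_{j\in I_{\mathbf b}}Z_{ja}$. Let $\tilde N(\mathbf b,a)$ be the integer part of $\sum_{j\in I_{\mathbf b}}\Pr(X_j=a|U)$. Given the training sample, the mean squared error in this cell before rounding is at most $p|I_{\mathbf b}|\ell(U)$. The sum over all cells is at most $qp^2\ell(U)$. Rounding again adds at most $\sqrt c$, and (12) gives (5).

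### A.5 Theorem 4

Append $\mathbf W\sim N(0,\sigma^2I_{2n+2})$ with $\sigma^2=\delta s^2/(2n+2)$, and apply a uniformly distributed orthogonal transformation. The risk of $\mathcal A$ is then at most $\rho^\circ_\delta(\mathcal A)$. The distribution of its prediction depends only on the training responses and the Gram matrix of the $n+1$ extended predictor vectors. Extend the resulting rule by predicting $1/2$ at any matrix that is not a Gram matrix.

Let $\mathbb X$ and $\mathbb W$ have the training values as rows, and let $(\mathbf X,\mathbf W)$ be the new observation. It enters the Gram matrix through
$$\mathbf T=\big(\mathbb X\mathbf X+\mathbb W\mathbf W,\ \|\mathbf X\|^2+\|\mathbf W\|^2\big).$$
Put $U=(\mathbf V_k,\|\mathbf X\|)$ and $\boldsymbol\psi=\mathrm E(\mathbf X|U)$. Let $\tilde{\mathbf T}$ be $\mathbf T$ with $\mathbb X\mathbf X$ replaced by $\mathbb X\boldsymbol\psi$. Using $\tilde{\mathbf T}$ gives a randomized predictor based on $U$. It is therefore enough to bound the expected total variation distance between $\mathbf T$ and $\tilde{\mathbf T}$, conditionally on everything except the new $\mathbf W$.

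Define
$$\boldsymbol\Delta=\mathbb X(\mathbf X-\boldsymbol\psi),\qquad\mathbf v=\mathbb W^T(\mathbb W\mathbb W^T)^{-1}\boldsymbol\Delta,\qquad\eta=\|\mathbf v\|/\sigma .$$
Let $\mathbf w$ be the projection of $\mathbf W$ onto the row space of $\mathbb W$. Then $\zeta=\|\mathbf W\|^2-\|\mathbf w\|^2$ is independent of $\mathbf w$ and is distributed as $\sigma^2\chi^2_{n+2}$. We have
$$\mathbf T=\big(\mathbb X\boldsymbol\psi+\mathbb W(\mathbf w+\mathbf v),\ \|\mathbf X\|^2+\|\mathbf w\|^2+\zeta\big).$$
Let $\mathbf T'$ be the same expression with $\|\mathbf w\|^2$ replaced by $\|\mathbf w+\mathbf v\|^2$.

The vector $\mathbf T'$ is the same function of $(\mathbf w+\mathbf v,\zeta)$ as $\tilde{\mathbf T}$ is of $(\mathbf w,\zeta)$. By Pinsker's inequality, $d_{\rm TV}(\mathbf T',\tilde{\mathbf T})\le\eta/2$.

Given $\mathbf w$, the vectors $\mathbf T$ and $\mathbf T'$ differ by a shift of $\zeta$. The shift is $2\mathbf w^T\mathbf v+\|\mathbf v\|^2$, whose expected absolute value is at most $\sigma^2(2\eta+\eta^2)$. The $\chi^2_{n+2}$ density is unimodal and at most $1/2$, so $d_{\rm TV}(\mathbf T,\mathbf T')\le\eta+\eta^2/2$. Thus $d_{\rm TV}(\mathbf T,\tilde{\mathbf T})\le2\eta$ for $\eta\le1$, and this bound is trivial for $\eta>1$.

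Finally, $\mathrm E\operatorname{Var}(\mathbf X|U)\le\tau_{k+1}I$, so $\mathrm E\|\boldsymbol\Delta\|^2\le ns^2\tau_{k+1}$. The matrix $\mathbb W$ is independent of $\boldsymbol\Delta$, and the inverse Wishart mean is $\mathrm E(\mathbb W\mathbb W^T)^{-1}=I/\{\sigma^2(n+1)\}$. Consequently,
$$\mathrm E\eta^2\le s^2\tau_{k+1}/\sigma^4=\frac{(2n+2)^2\tau_{k+1}}{\delta^2s^2}.$$
This proves the first inequality. The second follows from $\tau_{k+1}\le s^2/(k+1)$.

### A.6 Theorem 5

*Part* (i). Fix one of the regressions in the definition of $\rho_\delta$, with $p'\le2p$ predictors. Let $\mathbf Z'$ be its coded predictor vector and $\boldsymbol\Sigma'$ its covariance matrix. Let $\hat{\boldsymbol\Sigma}$ be the sample covariance matrix, with divisor $N$, from the first half of the data.

Since $\|\mathbf Z'\|=1$, the sample mean and the sample second moment matrix each have expected Euclidean error at most $N^{-1/2}$. Hence, in the operator norm,
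$$\mathrm E\|\hat{\boldsymbol\Sigma}-\boldsymbol\Sigma'\|\le3N^{-1/2}\le1/k .$$
Let $\hat P$ be the projection onto the first $k$ sample eigenvectors. Since $\operatorname{trace}(\hat{\boldsymbol\Sigma})\le1$,
$$\mathrm E\|(I-\hat P)\boldsymbol\Sigma'(I-\hat P)\|\le1/(k+1)+1/k\le2/k .$$

Condition on the first half of the data, and let $U$ be the cell of a new observation. For a unit vector $\mathbf v$, write
$$\mathbf v^T\mathbf Z'=\mathbf v^T(I-\hat P)\mathbf Z'+\mathbf v^T\hat P\mathbf Z' .$$
The first term has variance at most $\|(I-\hat P)\boldsymbol\Sigma'(I-\hat P)\|$. The second is within $k^{-1/2}$ of a function of $U$, because this bounds the diameter of a cell. The original $\mathbf Z$ is a subvector of $\mathbf Z'$ multiplied by $(p'/p)^{1/2}\le\sqrt2$. Averaging over the first half of the data,
$$\mathrm E\,\ell(U)^{1/2}\le\sqrt2\,(\sqrt2+1)k^{-1/2}\le4k^{-1/2}.$$
Theorem 1(i) now gives $\mathrm E\,R(U)\le R_m+4m(q^m/k)^{1/2}$.

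It remains to account for estimating the cell means. Let a cell have probability $\pi$, and let $B$ be the number of observations from the second half that fall in it. Its contribution to the excess risk is at most
$$\frac\pi4\Big\{\mathrm E\frac{J(B>0)}{B}+\Pr(B=0)\Big\}\le\frac\pi4\,\mathrm E\frac2{B+1}\le\frac1N .$$
There are at most $(2k+1)^k\le\sqrt N$ cells, which proves (6).

*Part* (ii). Apply (4) with $\epsilon/4$ in place of $\epsilon$. Choose $m$ and $p_0$ so that each of its two remaining error terms is at most $\epsilon/4$. Since $k_N\to\infty$, we can then choose $N_0$ so that the error in (6) is at most $\epsilon/4$ for $N\ge N_0$. None of these choices involves the distribution or the method.

*Part* (iii). Call the first two limits $A$ and $B$. They exist by monotonicity in $n$ and $m$. In (4), take the infimum over $\mathcal A$, and then let $p\to\infty$, $m\to\infty$, $\epsilon\to0$ and $n\to\infty$, in that order. This gives $B\le A$.

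Let $C_N=\limsup_p\rho_\delta(\mathrm{PCR}_N)$. Since $\mathrm{PCR}_N$ is a method of size $2N$, we have $A\le C_N$ for every $N$. By (6), $\limsup_NC_N\le B$. Thus $C_N$ converges, and its limit equals both $A$ and $B$.
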